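\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathsf H}
\newcommand{\Surf}{\mathsf S}

\begin{document}

\title[Coherence for Hopf monads]{Coherence for Hopf monads:\\
the free Hopf monad viewed as a category of planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any 2-cell built from the structure of a Hopf monad and from the inverses of
its two fusion 2-cells determines a homomorphism of free groups. We prove that
two such 2-cells agree, for all Hopf monads in all monoidal bicategories, if
and only if these homomorphisms agree. So the identities of Hopf monads are
decidable, and they are precisely those which hold for the function algebras
of finite groups. The homomorphisms which occur are those induced by
embeddings of planar surfaces. This identifies the free monoidal category with
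a Hopf monad as a category of surfaces.
\end{abstract}

\maketitle

\section{Introduction}

An opmonoidal monad $T$ on a monoidal category, or on a monoidale in any
monoidal bicategory, has two {\em fusion morphisms}
$$
T(A\otimes TB)\longrightarrow TA\otimes TB\longleftarrow T(TA\otimes B).
$$
It is a {\em Hopf monad} if both are invertible \cite{BLV,CLS}, and a
{\em one-sided} Hopf monad if a specified one is. These notions cover Hopf
algebras in braided monoidal categories, the Hopf algebroids of \cite{Sch}, and
the Hopf monads on rigid categories of \cite{BV}. By constructing suitable
monoidal bicategories $\mathsf{Span}\vert\mathcal V$, B\"ohm \cite{Bo} added to
the list Hopf group monoids, the Hopf categories of \cite{BCV}, and the Hopf
polyads of \cite{Bru} over groupoids.

The price of this generality is the loss of the antipode. There are antipodes
on closed monoidal categories \cite{BLV} and on naturally Frobenius opmap
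monoidales \cite{BoLa}, but, as pointed out in \cite[Section 4]{Bo}, none is
known on a general monoidale. One has to compute with the inverses of the
fusion morphisms instead. Their identities have been derived one at a time; the
list in \cite[Proposition 3.7]{Sch} is a much used example.

As long as no inverses occur, there is a coherence theorem. Do\v sen and
Petri\'c \cite{DP} proved, in dual form, that a morphism built from the
structure of an opmonoidal monad is determined by a relation between the
occurrences of $T$ in its source and in its target. No finite datum of this
kind can work for Hopf monads, since inverting the fusion morphisms creates
actions of braid groups. Willerton \cite{W} developed a graphical notation for
Hopf monads on rigid categories, but we know of no earlier coherence theorem
for Hopf monads.

The purpose of this paper is to determine all {\em canonical} morphisms of a
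Hopf monad --- those built from its structure and from the inverse fusion
morphisms --- and all equations between them. To an expression $w$, such as
$T(x\otimes Tx)$, we assign the free group $\Pi w$ on the occurrences of $T$ in
it. The unit of the monad adds a generator, the multiplication identifies two
generators, the binary part of the opmonoidal structure sends a generator to a
product of two, and the nullary part sends a generator to $1$. In this way any
canonical morphism $f$ yields a homomorphism $\Pi f$. We prove the following.
\begin{itemize}
\item[{---}] {\em Coherence} (Section \ref{sec:coherence}). Parallel canonical
morphisms $f$ and $g$ agree for every Hopf monad, on every monoidale in every
monoidal bicategory, if and only if $\Pi f=\Pi g$. This happens if and only if
they agree for the Hopf algebras of functions on finite groups.
\item[{---}] {\em The free Hopf monad} (Section \ref{sec:embeddings}). The free
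monoidal category with a Hopf monad is equivalent to the category of planar
surfaces with marked boundary intervals, and of homotopy classes of embeddings
between them.
\item[{---}] {\em Isomorphisms and antipodes} (Sections \ref{sec:iso} and
\ref{sec:antipode}). A canonical morphism $f$ is invertible if and only if the
abelianization of $\Pi f$ is. The groups of canonical automorphisms are
products of braid groups. The only canonical endomorphism of $T$ is the
identity, so an antipode cannot be had without additional structure.
\end{itemize}
Thus a canonical identity which is checked on groups holds for all structures
named in the first paragraph, provided that both of their fusion morphisms are
invertible. In \cite{Bo} and \cite{Sch} only one fusion morphism is required
to be invertible. For such one-sided Hopf monads we obtain a weaker statement:
equality holds after composition with the units of the monad
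(Section \ref{sec:one-sided}). Duals and internal homs are not part of the
language considered here.

The proof rests on the fact, due to Brugui\`eres, Lack and Virelizier
\cite{BLV}, that the free algebra on the monoidal unit is a cocommutative
central comonoid. Morphisms built from such a comonoid are, up to duality, the
{\em vines} of Lavers \cite{La}. Our main step, in Section
\ref{sec:flattening}, reduces arbitrary canonical morphisms to vines. Vines
were used to describe braided Hopf algebras by Pulmann and \v Severa
\cite{PS}, and the representation of edge slides by Hopf algebraic operations
appears in the work of Meusburger and Vo\ss\ \cite{MV}.

\section{The free Hopf monad}

Monoidal categories are taken to be strict, which is no restriction by Mac
Lane's theorem. The monoidal unit is $K$. The monoidal product is written as
juxtaposition on objects and as $\otimes$ on morphisms. Juxtaposition of
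morphisms means composition.

\subsection{Hopf monads and their algebras}\label{sec:algebras}
Let $T$ be an opmonoidal monad with multiplication $\mu$, unit $\eta$, and
opmonoidal structure $T_2:T(AB)\to TA\,TB$ and $T_0:TK\to K$. The monoidal
product lifts to $T$-algebras: the actions $\alpha$ on $M$ and $\alpha'$ on $N$
give the action $(\alpha\otimes\alpha')T_2$ on $MN$, and the action on $K$ is
$T_0$.

For an algebra $(M,\alpha)$ and any morphism $h:A\to M$, the composite
$h^\sharp=\alpha\,Th$ is the unique algebra morphism $TA\to M$ with
$h^\sharp\eta_A=h$. In this notation
\begin{equation}\label{eq:sharp}
Tf=(\eta f)^\sharp,\qquad \mu_A=(1_{TA})^\sharp,\qquad
T_2=(\eta\otimes\eta)^\sharp,\qquad T_0=(1_K)^\sharp .
\end{equation}
For an object $A$ and an algebra $M$, put
$$
\lambda_{A,M}=(\eta_A\otimes 1)^\sharp:T(AM)\to TA\,M,\qquad
\rho_{M,A}=(1\otimes\eta_A)^\sharp:T(MA)\to M\,TA .
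$$
For a free algebra $M=TB$ these are the fusion morphisms. Composing with $\eta$
one sees that $\lambda_{A,K}=1$ and
$\lambda_{A,MN}=(\lambda_{A,M}\otimes 1)\lambda_{AM,N}$, and symmetrically for
$\rho$. So for a Hopf monad, $\lambda_{A,M}$ and $\rho_{M,A}$ are invertible
whenever $M$ is a monoidal product of free algebras.

\subsection{The category $\HH$ of terms}\label{sec:terms}
The {\em terms} form the smallest set of strings which contains the empty
string $K$ and the letter $x$, and which is closed under concatenation and
under $A\mapsto T(A)$. They are the objects of a category $\HH$. Its morphisms,
the {\em canonical morphisms}, are generated under composition, $\otimes$ and
$T$ by the identities and by
\begin{equation}\label{eq:generators}
\eta_A,\qquad \mu_A,\qquad T_2:T(AB)\to TA\,TB,\qquad T_0,\qquad
\lambda_{A,TB}^{-1},\qquad \rho_{TA,B}^{-1},
\end{equation}
where the {\em arguments} $A,B$ are any terms. The relations are those saying
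that $\HH$ is a strict monoidal category and $T$ is a Hopf monad on it. So for
any Hopf monad on a monoidal category $C$, and any object of $C$, there is a
unique functor $\HH\to C$ which strictly preserves all of the structure and
sends $x$ to that object.

Every canonical morphism is a composite of {\em steps}; that is, of morphisms
which apply one of the generators \eqref{eq:generators} at one place in a term.
Steps preserve the number of letters $x$. Hence $\HH$ is the disjoint union of
the categories $\HH_n$ of terms with $n$ letters $x$.

We abbreviate
$$
Z=TK,\qquad Y=Tx .
$$
A term is {\em algebraic} if it is a concatenation, possibly empty, of terms of
the form $TA$. It is then a $T$-algebra, as a product of free algebras. A term
is {\em flat} if it is a word in $Z$ and $Y$.

\subsection{Canonical 2-cells in monoidal bicategories}\label{sec:bicat}
If $T$ is a Hopf monad on $C$, then composition with $T$ is a Hopf monad on the
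disjoint union of the functor categories $[C^n,C]$. Here the monoidal product
of $F$ and $G$ sends $(X,X')$ to $FX\,GX'$. Let $x$ go to the identity functor.
Then each $w\in\HH_n$ becomes a functor $w(-,\dots,-):C^n\to C$, and each
canonical morphism becomes a natural transformation. For $C=\HH$ this defines
{\em substitution} of terms for the letters $x$, in the manner of \cite{Ke}.

The same works for a Hopf monad $t$ on a monoidale $(M,m,u)$ in any monoidal
bicategory $\mathcal V$. The pseudofunctor
$\coprod_{n\geq 0}\mathcal V(M^{\otimes n},-):\mathcal V\to\mathsf{Cat}$ is
monoidal, with the pseudonatural compatibility $(F,G)\mapsto F\otimes G$. So it
takes $M$ to a monoidal category, with product $m\circ(F\otimes G)$ and unit
$u$, and it takes $t$ to the opmonoidal monad $t\circ-$; see \cite{DS} and
\cite[Section 2]{Bo}. The fusion morphisms of $t\circ -$ are obtained by
whiskering those of $t$, so they are invertible. Sending $x$ to the identity
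1-cell of $M$, each $w\in\HH_n$ becomes a 1-cell $M^{\otimes n}\to M$, and each
canonical morphism becomes a 2-cell. These are the {\em canonical 2-cells} of
$t$.

\subsection{The functor $\Pi$ to free groups}\label{sec:Pi}
Consider the category of groups, made monoidal by the free product. The functor
$G\mapsto\langle e\rangle * G$ which adjoins a free generator is an opmonoidal
monad on it. Its unit is the inclusion, and $\mu$ identifies the two adjoined
generators. The morphism $T_2$ sends $e$ to the product $e_1e_2$ of the two
adjoined generators of its target, and $T_0$ sends $e$ to $1$. Both fusion
morphisms send the outer generator to $e_1e_2$, and they send the inner one to
$e_2$ and to $e_1$, respectively. So this is a Hopf monad.

Sending $x$ to the trivial group, we obtain a functor $\Pi$ from $\HH$ to
groups. Let us call an occurrence of $T$, together with its pair of brackets,
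an {\em arc}. Then $\Pi w$ is the free group on the arcs of $w$. A step acts by
the above formulae on the arcs displayed in its generator, and it acts as the
identity on all other arcs.

\subsection{The graph of a term}\label{sec:graph}
A position in a term $w\in\HH_n$ is said to lie in the {\em gap} $i$ if exactly
$i$ letters $x$ precede it. The {\em graph} of $w$ has the gaps $0,\dots,n$ as
vertices. Its edges are the arcs, each running from the gap of its opening
bracket to the gap of its closing bracket. Inspection of \eqref{eq:generators}
shows two properties of any step $s:w\to w'$.
\begin{itemize}
\item[(G1)] The homomorphism $\Pi s$ sends each arc to the word read along a
path with the same endpoints in the graph of $w'$. So gaps which are connected
in $w$ remain connected in $w'$.
\item[(G2)] The positions where the rewritten subterm and the arguments of the
generator begin and end, all lie in one component of the graph of $w'$.
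\end{itemize}

Replacing a subterm $T(A\,TB)$ or $T(TA\,B)$ by $TA\,TB$ is an isomorphism. It
decreases the number of pairs of arcs one of which is inside the other. So
every term is isomorphic, by such replacements, to a {\em reduced} term, in
which no replacement is possible. In a subterm $T(W)$ of a reduced term, $W$ is
$K$, or $x$, or of the form $xW'x$. Hence a reduced term which is not flat
either contains a subterm $T(xW'x)$, or has a letter $x$ outside of all arcs.
In both cases its graph is disconnected.

\subsection{Morphisms into a reduced term which is not flat}
\label{sec:splitting}
Let $w'\in\HH_n$ be reduced and not flat. We choose an interval $I$ of gaps,
and a functor $\Gamma:\HH_p\times\HH_q\to\HH_n$ with $p,q<n$, in one of the
following ways.
\begin{itemize}
\item[{---}] Suppose that $w'$ has a subterm $T(xW'x)$, whose displayed letters
$x$ are the $i$th and the $(j+1)$st. Put $I=\{i,\dots,j\}$, $p=j-i$ and
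$q=n-p-1$. Let $\Gamma(A,B)=B(x,\dots,xAx,\dots,x)$, with $xAx$ in the $i$th
place.
\item[{---}] Suppose that the $(j+1)$st letter $x$ is outside of all arcs. Put
$I=\{0,\dots,j\}$, $p=j$ and $q=n-j-1$. Let $\Gamma(A,B)=AxB$.
\end{itemize}
Call a term {\em separated} if none of its arcs joins a gap in $I$ to a gap
outside of $I$. This means that the brackets in the gaps of $I$ match each
other. So a term is separated if and only if it is $\Gamma(A,B)$, for unique
$A$ and $B$. The term $w'$ is separated. By (G1), so is every term which has a
morphism to $w'$.

Consider a step between separated terms. The positions in (G2) are either all
in $I$, or all outside of $I$. In the first case the step takes place within
$A$, so it is $\Gamma(s,1)$ for a step $s$. In the second case none of these
positions cuts the string $xAx$ (respectively, $Ax$). This string then lies
within an argument of the generator or outside of the rewritten subterm, so the
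step is $\Gamma(1,s)$ for a step $s$. The arcs of $\Gamma(A,B)$ are those of
$A$ and those of $B$, and each of these steps acts on one of the two sets only.

Since $\Gamma$ is a functor of two variables, we conclude that {\em every
morphism with target $w'$ is of the form $\Gamma(f_1,f_2)$, and
$\Pi\Gamma(f_1,f_2)=\Pi f_1*\Pi f_2$}.

\section{Canonical morphisms as homomorphisms of free groups}

We use three classical facts about the braid group $B_m$, with its standard
generators $s_1,\dots,s_{m-1}$.
\begin{itemize}
\item[(B1)] Let $s_i$ act on the free group on $a_1,\dots,a_m$ by
$a_i\mapsto a_ia_{i+1}a_i^{-1}$ and $a_{i+1}\mapsto a_i$, fixing the other
generators. This identifies $B_m$ with the group of automorphisms which fix
$a_1\cdots a_m$ and permute the conjugacy classes of the $a_i$ \cite{Ar}.
\item[(B2)] Divide $1,\dots,m$ into consecutive blocks of sizes
$k_1,\dots,k_r$. A braid which fixes the ordered product of the generators in
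each block belongs to $B_{k_1}\times\dots\times B_{k_r}$.
\item[(B3)] Two positive words in the $s_i$ which represent the same braid are
connected by the defining relations of $B_m$, through positive words. Every
braid is $\gamma_1\gamma_2^{-1}$ for some positive braids $\gamma_1,\gamma_2$
\cite{Ga}.
\end{itemize}
To see (B2), regard $B_m$ as the mapping class group of a punctured disc. A
braid which fixes $a_1\cdots a_j$ takes the embedded interval separating the
first $j$ punctures from the others to an interval homotopic to it, relative to
the endpoints. Such intervals are ambient isotopic relative to the boundary
\cite[Theorem 3.1]{Ep}. So the braid lies in $B_j\times B_{m-j}$, and (B2)
follows by induction on $r$.

\subsection{The comonoid $Z$ and its crossings}\label{sec:Z}
The object $Z$ is a comonoid in $T$-algebras, with $\Delta=T_2:Z\to ZZ$ and
$\varepsilon=T_0$. The morphism $\iota=\eta_K:K\to Z$ satisfies
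$\Delta\iota=\iota\otimes\iota$ and $\varepsilon\iota=1$.

Let $M$ be an algebraic term. Since $\lambda_{K,M}:TM\to ZM$ is invertible, an
algebra morphism with source $ZM$ is determined by its composite with
$\iota\otimes 1_M$. As in \cite{BLV}, consider the algebra isomorphism
$$
\sigma_M=\rho_{M,K}\lambda_{K,M}^{-1}:ZM\to MZ,\qquad
\textrm{which satisfies}\quad \sigma_M(\iota\otimes 1)=1\otimes\iota .
$$
For algebraic terms $M,N$ and an algebra morphism $h:M\to N$, we have
\begin{gather}
(h\otimes 1)\sigma_M=\sigma_N(1\otimes h),\qquad
\sigma_{MN}=(1\otimes\sigma_N)(\sigma_M\otimes 1),\qquad \sigma_K=1,
\label{eq:natural}\\
(1\otimes\Delta)\sigma_M=(\sigma_M\otimes 1)(1\otimes\sigma_M)(\Delta\otimes 1),
\qquad (1\otimes\varepsilon)\sigma_M=\varepsilon\otimes 1,
\label{eq:central}\\
\sigma_Z\Delta=\Delta. \label{eq:cocomm}
\end{gather}
Indeed, each equality compares algebra morphisms with the same composite with
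$\iota\otimes 1$. Applying \eqref{eq:natural} to $h=\sigma_M$, we obtain
\begin{equation}\label{eq:YB}
(\sigma_M\otimes 1)(1\otimes\sigma_M)(\sigma_Z\otimes 1)=
(1\otimes\sigma_Z)(\sigma_M\otimes 1)(1\otimes\sigma_M).
\end{equation}
In particular $B_k$ acts on $Z^k$.

\subsection{Composites of crossings versus braids}\label{sec:crossings}
A {\em crossing} is a morphism $1\otimes\sigma_Z^{\pm1}\otimes 1$ or
$1\otimes\sigma_Y^{\pm1}\otimes 1$ between flat terms. A composable sequence of
crossings has an {\em underlying braid}, with one strand for each letter $Z$ or
$Y$.

For a flat term $P$ with $k$ letters $Z$ and $n$ letters $Y$, let
$t_P:Z^kY^n\to P$ be a composite of crossings $ZY\to YZ$. Two different
crossings of this kind which apply to the same word are disjoint, so they
commute. Hence $t_P$ does not depend on the order in which the crossings are
made. It follows that $t_Q^{-1}\beta\, t_P=1$ for any crossing $\beta:P\to Q$
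of a letter $Z$ with a letter $Y$.

Next let $\beta:P\to P$ cross the $i$th and the $(i+1)$st letter $Z$. Compute
$t_P$ by moving the letters $Z$ to their places one after the other, starting
with the last. The two letters in question pass the same word $M=Y^j$ in
succession. So \eqref{eq:YB} gives $t_P^{-1}\beta\,t_P=s_i^{\pm1}\otimes 1$.

Consequently any composite $\beta:P\to Q$ of crossings is
\begin{equation}\label{eq:beta0}
\beta=t_Q(\beta_0\otimes 1)t_P^{-1},
\end{equation}
where $\beta_0\in B_k$ arises from the underlying braid by deleting the strands
of the letters $Y$. Thus {\em parallel composites of crossings with the same
underlying braid are equal}.

\subsection{Vines versus homomorphisms}\label{sec:vines}
A {\em vine} is a composite of crossings and of morphisms
$1\otimes\Delta\otimes 1$ and $1\otimes\varepsilon\otimes 1$ between flat
terms. Vines are algebra morphisms. For words in $Z$ alone, the contents of
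this section are essentially known from \cite{La}. We include the argument
since we also need the letters $Y$.

For a flat term $P$, the group $\Pi P$ has one generator for each letter. We
name them $a_1,a_2,\dots$ from left to right. For $M=Z$ or $M=Y$, both
$\Pi\lambda_{K,M}$ and $\Pi\rho_{M,K}$ send the outer arc of $TM$ to $a_1a_2$.
They send the inner arc to $a_2$ and to $a_1$, respectively. Hence
$$
\Pi\sigma_M:\quad a_1\mapsto a_1a_2a_1^{-1},\qquad a_2\mapsto a_1 .
$$
So $\Pi$ takes a composite of crossings to its underlying braid, acting as in
(B1). Since $\Pi\Delta(a_1)=a_1a_2$ and $\Pi\varepsilon(a_1)=1$, every vine
preserves the ordered product of all generators. It also sends the generator of
the $i$th letter $Y$ to the generator of the $i$th letter $Y$.

By \eqref{eq:natural} and \eqref{eq:central}, a crossing followed by one
$\Delta$ is equal to one $\Delta$ followed by crossings, and likewise for
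$\varepsilon$. By induction, every vine $v:P\to Q$ can therefore be written as
\begin{equation}\label{eq:normal}
v=\beta d .
\end{equation}
Here $d$ applies an iterated comultiplication $Z\to Z^{k_i}$, with $k_i\geq 0$,
to each letter $Z$ of $P$ and the identity to each letter $Y$; and $\beta$ is a
composite of crossings. The target of $d$ is divided into blocks, one for each
letter of $P$. By coassociativity and \eqref{eq:cocomm}, $\gamma d=d$ for any
braid $\gamma$ which only crosses letters within the blocks.

Suppose that $v=\beta d$ and $v'=\beta'd'$ are parallel and $\Pi v=\Pi v'$. In
the abelianization, the generator of the $i$th letter $Z$ is sent by $\Pi v$ to
a sum of $k_i$ generators. So $d=d'$. Let $b$ and $b'$ be the braids underlying
$\beta$ and $\beta'$. Then $\gamma=b'^{-1}b$ fixes the image of $\Pi d$
pointwise; that is, it fixes the product of the generators in each block. By
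(B2) it only crosses letters within the blocks. By Section
\ref{sec:crossings} we have $\beta=\beta'\gamma$, hence
$v=\beta'\gamma d=\beta'd=v'$.

We have shown that {\em parallel vines with the same image under $\Pi$ are
equal}.

\subsection{Pointed vines}\label{sec:pointed}
A {\em pointed vine} is a composite of vines and of morphisms
$1\otimes\iota\otimes 1$ between flat terms. Pointed vines are closed under
composition and under $\otimes$. They too preserve the generators of the
letters $Y$.

Any pointed vine $\omega:P\to Q$ can be written as
\begin{equation}\label{eq:pointed}
\omega=v(\iota\otimes 1_P)\qquad\textrm{for a vine}\quad v:ZP\to Q .
\end{equation}
Indeed, the identity has this form with $v=\varepsilon\otimes 1$, and the form
is kept when $\omega$ is followed by a vine. For $Q=Q'Q''$, it is also kept
when $\omega$ is followed by $1_{Q'}\otimes\iota\otimes 1_{Q''}$, because
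$$
(1_{Q'}\otimes\iota\otimes 1_{Q''})\,v\,(\iota\otimes 1_P)=
(\sigma_{Q'}\otimes 1)(1_Z\otimes v)(\Delta\otimes 1)(\iota\otimes 1_P).
$$

In \eqref{eq:pointed}, the homomorphism $\Pi\omega$ determines $\Pi v$ on all
generators but the first. Since $\Pi v$ preserves the product of all
generators, it is determined on the first one as well. So by Section
\ref{sec:vines}, {\em parallel pointed vines with the same image under $\Pi$
are equal}.

\subsection{Canonical morphisms versus pointed vines}\label{sec:flattening}
To each term $w$ we assign a flat term $\overline w$ and a canonical morphism
$c_w:w\to\overline w$, by the recursion
$$
\begin{array}{llll}
\overline K=K,\quad&\overline x=Y,\quad&
\overline{AB}=\overline A\,\overline B,&
\overline{TA}=Z\overline A,\\[3pt]
c_K=1,&c_x=\eta_x,\quad&c_{AB}=c_A\otimes c_B,\quad&
c_{TA}=(\iota\otimes c_A)^\sharp .
\end{array}
$$
These morphisms have the following properties.
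\begin{itemize}
\item[(C1)] If $w$ is algebraic, then $c_w$ is an algebra morphism, being a
monoidal product of such.
\item[(C2)] If $w$ is flat, then $c_w$ has a left inverse which is a vine.
Indeed, $c_Z=\iota^\sharp=1$ and $(\varepsilon\otimes 1)c_Y=\eta_x^\sharp=1$.
\item[(C3)] The group $\Pi\overline w$ is generated by the image of $\Pi c_w$
and by the generators of the letters $Y$. This follows by induction on $w$,
because $\Pi c_{TA}$ agrees with $\Pi c_A$ on the arcs of $A$, and it sends the
outer arc to the product of all generators of $\Pi(Z\overline A)$.
\end{itemize}

Call a canonical morphism $f:w\to w'$ {\em good} if $c_{w'}f=\omega c_w$ for
some pointed vine $\omega$. We claim that all canonical morphisms are good.

Identities, composites and monoidal products of good morphisms are good. The
unit is good, since $c_{TA}\eta_A=(\iota\otimes 1)c_A$.

Next let $h:A\to M$ be good, with $M$ algebraic. By \eqref{eq:pointed} there is
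a vine $v$ such that $c_Mh=v(\iota\otimes c_A)$. This says that $c_Mh^\sharp$
and $v\,c_{TA}$ have the same composite with $\eta_A$. Both are algebra
morphisms by (C1), so they are equal, and $h^\sharp$ is good. In view of
\eqref{eq:sharp}, this shows that $\mu$, $T_2$ and $T_0$ are good, and that
$Tf$ is good whenever $f$ is.

It remains to treat the inverse fusion morphisms. We have
\begin{align*}
(c_{TA}\otimes c_{TB})\,\lambda_{A,TB}&=c_{T(A\,TB)},\\
(c_{TA}\otimes c_{TB})\,\rho_{TA,B}&=
(\sigma_{Z\overline A}\otimes 1_{\overline B})\,c_{T(TA\,B)} .
\end{align*}
Indeed, all four sides are algebra morphisms. After composition with $\eta$,
both sides of the first equality become $\iota\otimes c_A\otimes c_{TB}$, and
both sides of the second become $c_{TA}\otimes\iota\otimes c_B$. Since
$\sigma_{Z\overline A}^{-1}$ is a vine, $\lambda_{A,TB}^{-1}$ and
$\rho_{TA,B}^{-1}$ are good. This proves the claim.

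Now let $f,g:w\to w'$ satisfy $\Pi f=\Pi g$. Write $c_{w'}f=\omega c_w$ and
$c_{w'}g=\omega'c_w$. Then $\Pi\omega$ and $\Pi\omega'$ agree on the image of
$\Pi c_w$ and on the generators of the letters $Y$. By (C3) they are equal, so
$\omega=\omega'$ by Section \ref{sec:pointed}. Hence $c_{w'}f=c_{w'}g$.

Together with (C2), this shows that {\em parallel canonical morphisms with a
flat target, and with the same image under $\Pi$, are equal}.

\subsection{The coherence theorem}\label{sec:coherence}
We prove that $\Pi$ is faithful on $\HH_n$, by induction on $n$. Let
$f,g:w\to w'$ satisfy $\Pi f=\Pi g$. By Section \ref{sec:graph} we may compose
with an isomorphism and assume that $w'$ is reduced. If $w'$ is flat, which is
always the case for $n=0$, then $f=g$ by Section \ref{sec:flattening}.
Otherwise Section \ref{sec:splitting} gives $f=\Gamma(f_1,f_2)$ and
$g=\Gamma(g_1,g_2)$, where $f_i$ and $g_i$ are parallel, involve fewer than $n$
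letters $x$, and satisfy $\Pi f_i=\Pi g_i$. By induction $f_i=g_i$, so $f=g$.

Fix a field $\Bbbk$. For a finite group $G$, the Hopf algebra $\Bbbk^G$ of
functions on $G$ gives the Hopf monad $\Bbbk^G\otimes-$ on vector spaces. Send
$x$ to $\Bbbk$. Then a term $w$ goes to the space of functions on
$\mathrm{Hom}(\Pi w,G)$. Comparing the structure maps of $\Bbbk^G$ with Section
\ref{sec:Pi}, we see that $f:w\to w'$ goes to the linear map which takes a
function $\varphi$ to $\theta\mapsto\varphi(\theta\circ\Pi f)$. Free groups are
residually finite. So if $\Pi f\neq\Pi g$, then there are a finite group $G$
and a homomorphism $\theta:\Pi w'\to G$ such that
$\theta\circ\Pi f\neq\theta\circ\Pi g$. For this $G$, the linear maps given by
$f$ and $g$ differ.

Combining this with Section \ref{sec:bicat}, we arrive at our main result.
{\em For any parallel canonical morphisms $f$ and $g$, the following assertions
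are equivalent.}
\begin{itemize}
\item[{---}] $f=g$ in $\HH$.
\item[{---}] The canonical 2-cells given by $f$ and $g$ are equal for every
Hopf monad, on every monoidale in every monoidal bicategory.
\item[{---}] They are equal for the Hopf monad $\Bbbk^G\otimes-$, for every
finite group $G$.
\item[{---}] $\Pi f=\Pi g$.
\end{itemize}

The last assertion is decided by reducing finitely many words in a free group.
In the third one, a single finite group does not suffice: $\sigma_Z$ has finite
order for $\Bbbk^G$, and infinite order in $\HH$. Nor can function algebras be
replaced by group algebras, for which $\sigma_Z^2=1$.

\subsection{One-sided Hopf monads}\label{sec:one-sided}
Suppose now that only the fusion morphism $\lambda$ is invertible. (The case of
$\rho$, which is the convention of \cite{Bo}, follows by reversing the monoidal
product.) Omit $\rho^{-1}$ from the definition of $\HH$, and allow only the
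exponent $+1$ in the definition of a crossing. Sections \ref{sec:Z} to
\ref{sec:flattening} use the inverse of $\sigma$ at three places. One is the
proof that $\rho^{-1}$ is good, which is no longer needed. The other two are
repaired as follows.

First we re-derive the conclusion of Section \ref{sec:crossings}. Given a flat
source, a positive braid word describes a sequence of crossings if and only if
two conditions hold: no two strands $Y$ cross; and a strand $Z$ crosses a
strand $Y$ at most once, and only if it starts on its left. The defining
relations of $B_m$ preserve the number of crossings of each pair of strands, so
they preserve these conditions. In a relation
$s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ the three strands cross pairwise, so the
first two are strands $Z$, and the relation holds by \eqref{eq:YB}. By (B3),
parallel composites of crossings with the same underlying braid are therefore
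equal.

Second, at the end of Section \ref{sec:vines}, apply (B3) in each block to
write $\gamma=\gamma_1\gamma_2^{-1}$, with positive braids $\gamma_i$ crossing
letters within the blocks. Then $b\gamma_2=b'\gamma_1$, so
$v=\beta\gamma_2d=\beta'\gamma_1d=v'$.

So the conclusion of Section \ref{sec:flattening} remains valid. For any term
$w'$, the term $w'(Y,\dots,Y)$ is isomorphic to a flat one. This follows by
induction from the isomorphisms $\lambda_{K,M}:TM\to ZM$ for flat $M$. Hence
{\em if $f,g:w\to w'$ are built without $\rho^{-1}$ and $\Pi f=\Pi g$, then the
following holds for every opmonoidal monad with invertible $\lambda$.}
\begin{itemize}
\item[{---}] If $w'$ is flat, then $f=g$.
\item[{---}] In general, $w'(\eta,\dots,\eta)\,f=w'(\eta,\dots,\eta)\,g$.
\end{itemize}

In particular $f$ and $g$ have equal components at any objects whose units are
split monomorphisms. This applies to all algebras. For the monad $H\otimes-$ of
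a Hopf algebra $H$ in a braided monoidal category it applies to all objects,
whether or not the antipode is invertible. We do not know if the factor
$w'(\eta,\dots,\eta)$ can always be cancelled.

\section{Canonical morphisms as embeddings of planar surfaces}

From now on both fusion morphisms are invertible again. Surfaces, and maps
between them, are piecewise linear.

\subsection{The hom sets of $\HH$}\label{sec:homs}
By Sections \ref{sec:graph} and \ref{sec:splitting}, and by the isomorphisms
$t_P$, all hom sets of $\HH$ are determined by those with a target $Z^kY^n$.
Let $w\in\HH_n$ have $r$ arcs, so that $Z\overline w$ has $r+1$ letters $Z$.
Since every morphism is good, (C2), \eqref{eq:pointed} and \eqref{eq:normal}
show that every $f:w\to Z^kY^n$ is of the form
\begin{equation}\label{eq:form}
f=\beta\,d\,(\iota\otimes c_w).
\end{equation}
Here $d$ is given by numbers $k_0,\dots,k_r\geq 0$ with sum $k$, and $\beta$ is
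given by a braid $\beta_0\in B_k$ as in \eqref{eq:beta0}. Any such data define
a morphism. By (C3) and Section \ref{sec:pointed}, $f$ determines
$\Pi(\beta d)$. By Section \ref{sec:vines}, this determines $d$ and the coset
of $\beta_0$ modulo the braids within the blocks; and conversely these
determine $f$. So we obtain a bijection
\begin{equation}\label{eq:homs}
\HH(w,Z^kY^n)\ \cong\coprod_{k_0+\dots+k_r=k}
B_k\big/(B_{k_0}\times\dots\times B_{k_r}).
\end{equation}

\subsection{The category $\Surf_n$ of surfaces}\label{sec:surfaces}
Let $D$ be a disc, and let $J_0,\dots,J_n$ be disjoint closed intervals on its
boundary, in this cyclic order. Denote their union by $J$. An {\bf object} of
$\Surf_n$ is a compact subsurface $\Sigma\subset D$ such that
$\Sigma\cap\partial D=J$ and every component of $\Sigma$ meets $J$. A
{\bf morphism} is an embedding $\Sigma\to\Sigma'$ which fixes $J$ pointwise,
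taken up to homotopy relative to $J$. It need not respect the inclusions
into $D$.

Draw $D$ as an upper half disc, and write a term $w\in\HH_n$ along the
diameter, with the gap $i$ on $J_i$. Join each pair of matching brackets by a
semicircle. A regular neighborhood $\Sigma_w$ of $J$ and of these semicircles
is an object of $\Surf_n$. It has one band for each arc. Contracting the
intervals $J_i$ to vertices, it is homotopy equivalent to the graph of $w$. So
a morphism $\Sigma_w\to\Sigma_{w'}$ takes each arc of $w$ to a reduced path in
the graph of $w'$, and it is determined by these paths. In other words, it
induces a homomorphism $\Pi w\to\Pi w'$, by which it is determined.

Every object $\Sigma$ is isomorphic to some $\Sigma_w$. Indeed, each component
of $\Sigma$ is a disc with holes, whose marked intervals lie on its outer
boundary. Join the consecutive intervals of each component by a semicircle, and
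add a term $Z$ in one of its gaps for each of its holes. The components are
disjoint in $D$, so the semicircles can be drawn without intersections, and
they define the required term.

\subsection{Canonical morphisms versus embeddings}\label{sec:embeddings}
For each step $s$, the homomorphism $\Pi s$ is induced by an embedding. For
$\eta$ this is the inclusion into a surface with one more band. For $\mu$, two
parallel bands are placed side by side in one band. For $T_2$, a band is laid
along two consecutive bands. For $T_0$, a band enclosing nothing is pushed into
the neighborhood of its interval. The fusion morphisms are induced by
homeomorphisms, which slide one end of a band along the adjacent band; hence so
are their inverses. Thus $\Pi f$ is induced by an embedding for every canonical
morphism $f$, and $w\mapsto\Sigma_w$ is a functor $\HH_n\to\Surf_n$. It is
faithful by Section \ref{sec:coherence}.

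We show that it is full, by induction on $n$. Let
$\varphi:\Sigma_w\to\Sigma_{w'}$ be an embedding. We may assume that $w'$ is
reduced. Suppose that it is not flat. The existence of $\varphi$ forces $w$ to
be separated, in the sense of Section \ref{sec:splitting}. So $w=\Gamma(A,B)$
and $w'=\Gamma(A',B')$, and $\varphi$ is the disjoint union of embeddings
$\Sigma_A\to\Sigma_{A'}$ and $\Sigma_B\to\Sigma_{B'}$. By induction these come
from canonical morphisms $f_1$ and $f_2$. Then $\varphi$ comes from
$\Gamma(f_1,f_2)$.

If $w'$ is flat, we may assume that $w'=Z^kY^n$. Identify $\Sigma_{w'}$ with
the complement of $k$ open discs in $D$. After an isotopy, $\varphi$ is the
identity near $J$, and its image meets a thin collar of $\partial D$ only
there. Extend $\varphi$ by the identity to the union of $\Sigma_w$ and this
collar. Up to a homeomorphism fixing $J$, the union is the surface of
$T(w(Y,\dots,Y))$, and the inclusion of $\Sigma_w$ into it comes from a
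composite of units. The graph of this term is connected, so the term is
isomorphic to some $Z^rY^n$. It is therefore enough to treat the case when
$w=Z^rY^n$, the surface $\Sigma_w$ is the complement of $r$ open discs in $D$,
and $\varphi$ is the identity on $\partial D$.

In this case, the images of the $r$ inner boundary circles bound disjoint discs
in $D$. Let these contain $k_1,\dots,k_r$ of the $k$ holes, so that
$\sum k_i=k$. Let $d:Z^rY^n\to Z^kY^n$ be the monoidal product of the iterated
comultiplications $Z\to Z^{k_i}$ and of $1_{Y^n}$. It is induced by an
embedding $\delta$ which is the identity on $\partial D$ and has the same
numbers $k_i$. The homeomorphism $\varphi\delta^{-1}$ between the images
extends over the complementary pieces, since these are discs with $k_i$ holes
on both sides. We obtain a homeomorphism $\psi$ of $\Sigma_{w'}$ which fixes
$\partial D$ and satisfies $\varphi=\psi\delta$.

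The automorphism of $\Pi w'$ induced by $\psi$ fixes the generators of the
letters $Y$, as these are represented by paths in $\partial D$. On the
fundamental group at $J_0$, which is free on the generators of the letters $Z$,
it fixes the product of the generators and permutes their conjugacy classes. By
(B1) it is $\Pi(\beta_0\otimes 1)$ for a braid $\beta_0$. So $\varphi$ comes
from $(\beta_0\otimes 1)d$.

Together with Section \ref{sec:surfaces}, this proves that {\em for any
$n\geq 0$, the functor $w\mapsto\Sigma_w$ is an equivalence between the
following categories.}
\begin{itemize}
\item[{---}] The part $\HH_n$ with $n$ variables of the free monoidal category
with a Hopf monad.
\item[{---}] The category $\Surf_n$ of planar surfaces with $n+1$ marked
intervals, and of homotopy classes of embeddings.
\end{itemize}

\subsection{Invertible canonical morphisms}\label{sec:iso}
Suppose that $f:w\to w'$ induces a bijection between the abelianizations of
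$\Pi w$ and $\Pi w'$. We show that $f$ is invertible. By the induction of
Section \ref{sec:coherence}, we may assume that $w'=Z^kY^n$. The
abelianizations are the groups of 1-chains of the two graphs, and by (G1) the
bijection commutes with the boundary maps. So the graph of $w$ is connected,
and $f$ induces a bijection on first homology. Hence we may assume that
$w=Z^kY^n$ too.

Write $f$ as in \eqref{eq:form}. The loop of the $i$th letter $Z$ of $w$ is
sent to a sum of $k_i$ generators, so $k_i\geq 1$ for $1\leq i\leq k$. The
numbers defining $d$ add up to $k$. Therefore $k_1=\dots=k_k=1$ and the others
vanish. Then $d(\iota\otimes c_w)=1$ by the computation in (C2). So $f=\beta$
is the action of a braid on $Z^k$. This action is faithful by (B1).

Applying this to each component of a term, we conclude that {\em the following
holds in $\HH$.}
\begin{itemize}
\item[{---}] A morphism $f$ is invertible if and only if the abelianization of
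$\Pi f$ is bijective.
\item[{---}] The automorphism group of a term is
$B_{m_1}\times\dots\times B_{m_l}$, where $m_1,\dots,m_l$ are the first Betti
numbers of the components of its graph.
\end{itemize}

\subsection{Canonical morphisms versus antipodes}\label{sec:antipode}
Take $r=1$ in \eqref{eq:homs}. For $k=0$ we find that $Tx$ has only one
endomorphism. For $k=1$ we find that $TK$ has only the endomorphisms $1$ and
$\iota\varepsilon$. The Hopf monad of a Hopf algebra $H$ has $TK=H$. So
{\em no canonical morphism gives the antipode of every Hopf algebra, and none
gives its square}. This accounts for the need of additional structure on the
monoidale in \cite{BoLa} and \cite{Bo}. It also explains how commutative Hopf
algebras, whose antipode is an involution, can detect all canonical identities.

The antipode does occur in combinations. For example, $TTTx\cong ZZY$ has the
automorphism $\tau$ corresponding to $\sigma_Z\otimes 1$. For a Hopf algebra
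with antipode $S$, it is
$$
h\otimes h'\otimes h''\mapsto
h\,h'_{(1)}\otimes S(h'_{(2)})\otimes h'_{(3)}h'' .
$$
Naming the arcs $e_1,e_2,e_3$ from the outside, $\Pi\tau$ fixes $e_1$ and $e_3$
and sends $e_2$ to $e_1e_2^{-1}e_3$. By Section \ref{sec:coherence}, this
formula is all that is needed to verify identities such as
$$
(\mu T)\tau=T\mu,\qquad (T\mu)\tau=\mu T,\qquad
(\tau T)(T\tau)(\tau T)=(T\tau)(\tau T)(T\tau)
$$
for every Hopf monad in every monoidal bicategory.

Finally, the definition of $\Surf_n$ uses only the cyclic order of the marked
intervals. So rotation of the disc gives an action of the cyclic group of order
$n+1$ on $\Surf_n$, and hence self-equivalences of $\HH_n$. For $n=1$, the half
turn reverses the direction of each arc of $T^kx$, and it reverses their order.
For a function algebra, reversing an arc is the antipode. In this sense the
antipode persists on an arbitrary monoidale as a symmetry of the category of
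canonical morphisms.

\begin{thebibliography}{99}

\bibitem{Ar}
Emil Artin,
{\em Theory of braids,}
Ann. of Math. 48 (1947), 101--126.

\bibitem{BCV}
Eliezer Batista, Stefaan Caenepeel and Joost Vercruysse,
{\em Hopf categories,}
Algebr. Represent. Theory 19 (2016), 1173--1216.

\bibitem{Bo}
Gabriella B\"ohm,
{\em Hopf polyads, Hopf categories and Hopf group monoids viewed as Hopf
monads,}
Theory Appl. Categ. 32 (2017), 1229--1257.

\bibitem{BoLa}
Gabriella B\"ohm and Stephen Lack,
{\em Hopf comonads on naturally Frobenius map-monoidales,}
J. Pure Appl. Algebra 220 (2016), 2177--2213.

\bibitem{Bru}
Alain Brugui\`eres,
{\em Hopf polyads,}
arXiv:1511.04639.

\bibitem{BLV}
Alain Brugui\`eres, Steve Lack and Alexis Virelizier,
{\em Hopf monads on monoidal categories,}
Adv. Math. 227 (2011), 745--800.

\bibitem{BV}
Alain Brugui\`eres and Alexis Virelizier,
{\em Hopf monads,}
Adv. Math. 215 (2007), 679--733.

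\bibitem{CLS}
Dimitri Chikhladze, Stephen Lack and Ross Street,
{\em Hopf monoidal comonads,}
Theory Appl. Categ. 24 (2010), 554--563.

\bibitem{DS}
Brian Day and Ross Street,
{\em Monoidal bicategories and Hopf algebroids,}
Adv. Math. 129 (1997), 99--157.

\bibitem{DP}
Kosta Do\v sen and Zoran Petri\'c,
{\em Coherence for monoidal monads and comonads,}
Math. Structures Comput. Sci. 20 (2010), 545--561; arXiv:0907.2199.

\bibitem{Ep}
David B. A. Epstein,
{\em Curves on 2-manifolds and isotopies,}
Acta Math. 115 (1966), 83--107.

\bibitem{Ga}
Frank A. Garside,
{\em The braid group and other groups,}
Quart. J. Math. Oxford 20 (1969), 235--254.

\bibitem{Ke}
G. Max Kelly,
{\em An abstract approach to coherence,}
in: Coherence in Categories, Springer LNM 281, 1972, 106--147.

\bibitem{La}
T. G. Lavers,
{\em The theory of vines,}
Comm. Algebra 25 (1997), 1257--1284.

\bibitem{MV}
Catherine Meusburger and Thomas Vo\ss,
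{\em Mapping class group actions from Hopf monoids and ribbon graphs,}
arXiv:2002.04089.

\bibitem{PS}
J\'an Pulmann and Pavol \v Severa,
{\em Quantization of Poisson Hopf algebras,}
arXiv:1906.10616.

\bibitem{Sch}
Peter Schauenburg,
{\em Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras),}
Contemp. Math. 267, Amer. Math. Soc., 2000, 273--299.

\bibitem{W}
Simon Willerton,
{\em A diagrammatic approach to Hopf monads,}
arXiv:0807.0658.

\end{thebibliography}

\end{document}
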